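\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\w}{\wedge}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The $\dbar$-equation on canonical surfaces]
{The $\dbar$-equation on canonical surfaces via the ambient space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andersson, L\"ark\"ang, Ruppenthal,
Samuelsson Kalm and Wulcan on $L^p$ and H\"older solutions of the
$\dbar$-equation at a du~Val singularity. It covers both closed extensions
$\dbar_s$ and $\dbar_w$ and the full range of exponents. No integral formula
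on the surface is used. We apply the classical Dolbeault--Grothendieck lemma
twice in $\C^3$ and restrict the result. The boundary condition $(*)$ enters
as the vanishing of a point mass.
\end{abstract}

\maketitle

\section{Introduction}

In $\C^n$, a $\dbar$-closed current with measure coefficients has a local
potential that is given, up to a smooth term, by convolution with the
Bochner--Martinelli kernel. A singular variety has no convolution, and its
local $\dbar$-cohomology in $L^p$ need not vanish. For $p=2$ this cohomology
has been studied by resolution of singularities, see, e.g., \cite{OV,R1,R2}.
For other norms one usually constructs integral formulas adapted to the
variety, as in \cite{HP,AS1,AS2,LR}. In this paper we show that for canonical
surface singularities the convolution in the ambient space is enough.

Such a singularity, also called a du~Val singularity, embeds in $\C^3$. So let
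$f$ be holomorphic in a neighborhood $\Omega'$ of $0\in\C^3$, and suppose that
$X=\{f=0\}$ has a canonical singularity at $0$ and that $df\neq0$ on
$X^*=X\setminus\{0\}$. Forms on $X$ are measured in the metric induced from
$\C^3$. For $u,\varphi\in L^p$ we write $\dbar_wu=\varphi$ if $\dbar u=\varphi$
as currents on $X$. We write $\dbar_su=\varphi$ if there are smooth forms
$u_j$, each vanishing near $0$, with $u_j\to u$ and $\dbar u_j\to\varphi$ in
$L^p$.

The structure form, or Poincar\'e residue, is the holomorphic $(2,0)$-form
$\omega_X$ on $X^*$ determined by
\begin{equation}\label{eq:omega}
df\w\omega_X=2\pi i\,dz,\qquad dz=dz_1\w dz_2\w dz_3 .
\end{equation}
Let $q(X)$ be the supremum of all $q$ such that $\omega_X$ is in $L^q$ near
$0$. Then $2<q(X)\le4$, see Proposition~\ref{prop:q}. Define $p(X)$ and
$\hat p(X)$ by
\[
\frac1{p(X)}=1-\frac1{q(X)},\qquad \frac1{\hat p(X)}=\frac1{p(X)}-\frac14 ,
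\]
so that $p(X)\in[4/3,2)$ and $\hat p(X)\in[2,4)$. A $\dbar_w$-closed
$(0,1)$-form $\varphi$ in $L^p$, $p>p(X)$, satisfies \emph{the condition} $(*)$
if
\begin{equation}\tag*{$(*)$}
\lim_{k\to\infty}\int_X\omega_X\w\dbar\chi_k\w\varphi=0
\end{equation}
for some smooth cut-off functions $\chi_k$ that equal $1$ near $0$ and whose
supports shrink to $\{0\}$. Our aim is a simple proof of the following theorem
of Andersson, L\"ark\"ang, Ruppenthal, Samuelsson Kalm and Wulcan.

\begin{thm}[{\cite[Theorem~1.1]{ALRSW}}]\label{thm:A}
Let $\varphi$ be a $(0,r)$-form in $L^p(X)$, where $r=1$ or $r=2$.

\smallskip
\noindent (i) If $p(X)<p\le4$ and $\dbar_s\varphi=0$, then $\dbar_su=\varphi$
has a solution in $L^p$ near $0$.

\smallskip
\noindent (ii) Suppose that $\dbar_w\varphi=0$, and that $\hat p(X)<p\le\infty$
if $r=1$ and $p(X)<p\le\infty$ if $r=2$. Then $\dbar_wu=\varphi$ has a solution
in $L^p$ near $0$. For $p=\infty$ there is a solution that is in $C^\alpha$ for
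all $\alpha<4/p(X)-2$.

\smallskip
\noindent (iii) If $r=1$, $p(X)<p\le\hat p(X)$ and $\dbar_w\varphi=0$, then
$(*)$ is necessary and sufficient for $\dbar_wu=\varphi$ to have a solution in
$L^p$ near $0$.
\end{thm}

For $p=2$, part (i) goes back to \cite{R2} and the case $r=2$ of (ii) to
\cite{OR}. The $L^2$-theory has recently been developed further in \cite{R3}.
The only proof of the whole theorem that we know of is the one in \cite{ALRSW}.
It starts from the Koppelman formula for smooth forms on $X$ of \cite{AS1,AS2},
which is constructed from residue currents, Hefer forms and weights. The kernel
of this formula is decomposed and estimated. The formula is then extended to
$\Dom\dbar_s$ and to $\Dom\dbar_w$ by approximation results from \cite{LR}, and
a second analysis of the kernel shows that $(*)$ removes the error term.

\smallskip
We use neither this formula nor its extensions. We associate with $\varphi$ the
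current $R\varphi=\dbar(1/f)\w\varphi$ in $\C^3$, which has measure coefficients.
It is $\dbar$-closed if $r=2$, and if $r=1$ it is $\dbar$-closed exactly when
$(*)$ holds. In these cases we solve
\begin{equation}\label{eq:scheme}
\dbar v=R\varphi,\qquad \dbar U=fv
\end{equation}
in $\C^3$, and take $u=U|_X$. The only cancellation needed for the estimates is
that $f$ vanishes on $X$.

To state the outcome, let $\Omega\subset\subset\Omega_0\subset\subset\Omega'$ be
polydiscs, always centered at $0$, and put $D=X\cap\Omega$ and
$D_0=X\cap\Omega_0$. Let $Z^p_r(D_0)$ be the space of $\dbar_w$-closed
$(0,r)$-forms in $L^p(D_0)$ that, in case $r=1$, satisfy $(*)$.

\begin{thm}\label{thm:B}
For $r=1,2$ the equations \eqref{eq:scheme} yield a linear operator $\T$ such
that $\dbar_w\T\varphi=\varphi$ on $D$, and which is bounded as a map
\begin{align*}
\T&\colon Z^p_r(D_0)\to L^p_{0,r-1}(D), && p(X)<p\le\infty,\\
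\T&\colon Z^\infty_r(D_0)\to C^\alpha_{0,r-1}(D), && 0\le\alpha<4/p(X)-2 .
\end{align*}
\end{thm}

Several of the ingredients are known. Extending from a divisor by solving the
first equation in \eqref{eq:scheme} and multiplying by $f$ is a method of Amar
\cite{A} and Berndtsson \cite{B1}; in \cite{B2} it is applied to $\dbar$-closed
forms on a smooth divisor. Treating forms on a singular variety as residue
currents is basic in \cite{HP,AS2}. The majorant that we reach for $\T\varphi$,
and the use of H\"older's inequality to split off $\omega_X$ from it, are as in
\cite[Section~3]{ALRSW}. We also follow \cite{LR,ALRSW} in treating $\dbar_s$
through bounded approximants. What we add is that \eqref{eq:scheme} gives both
the solution and its majorant directly, for $L^p$-data and across the
singularity. The other results of \cite{ALRSW}, on the operators of
\cite{AS1,AS2} and on the singularities at which $(*)$ can fail, are not
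considered here.

\smallskip
Section~\ref{sec:prel} contains preliminaries on cut-off functions and on the
$\dbar$-equation in $\C^3$. In Section~\ref{sec:residue} we study $R\varphi$ and
the condition $(*)$, and in Section~\ref{sec:proofs} we prove the two theorems.
Three standard integral estimates are collected in an appendix,
Section~\ref{sec:appendix}.

\section{Preliminaries}\label{sec:prel}

\subsection{$C^\alpha$- and $L^p$-forms}

We let $dV_X$ be the induced volume measure on $X^*$, and $L^p$-norms on $X$
refer to this measure. If $U$ is a form in $\C^3$, then $U|_X$ is its pull-back
to $X^*$; clearly $|U|_X|\le|U|$. A form on $D$ is in $C^\alpha$ if it is the
pull-back of a form with $C^\alpha$ coefficients. We put $D^*=D\setminus\{0\}$
and write $B_t(z)$ for the ball with center $z$ and radius $t$.

For a form $U$ in an open subset of $\C^3$ we put $U^\eps=U*\rho_\eps$, where
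$\rho_\eps(z)=\eps^{-6}\rho(z/\eps)$ and $\rho\ge0$ is a radial test function in
the unit ball with integral $1$.

\subsection{Cut-off functions and the domain of $\dbar_s$}

Fix a test function $\chi$ in the unit ball that is $1$ near $0$, and let
$\chi_\eps(z)=\chi(z/\eps)$. By the volume estimate \eqref{eq:volume},
\begin{equation}\label{eq:cutoff}
|\dbar\chi_\eps|\lesssim1/\eps,\qquad \|\dbar\chi_\eps\|_{L^4(X)}\lesssim1 .
\end{equation}
The next lemma is known, cf.\ \cite[Lemmas~5.1 and~5.2]{LR}.

\begin{lem}\label{lem:cutoff}
Let $p\ge4/3$ and $u,\varphi\in L^p(D)$, and assume that $\dbar u=\varphi$ on
$D^*$. Then $\dbar_wu=\varphi$ on $D$. If $u$ is bounded and $p\le4$, then also
$\dbar_su=\varphi$ on $D$.
\end{lem}

\begin{proof}
On $D$ we have
\[
\dbar\big((1-\chi_\eps)u\big)=(1-\chi_\eps)\varphi-\dbar\chi_\eps\w u .
\]
By \eqref{eq:cutoff}, the $L^1$-norm of the last term is
$\lesssim\|u\|_{L^{4/3}(X\cap B_\eps(0))}$, which tends to $0$. This gives the
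first statement.

Let $u$ be bounded and $p\le4$. The form $(1-\chi_\eps)u$ vanishes near $0$, so
it is in $\Dom\dbar_s$: use a locally finite partition of unity on the manifold
$D^*$ and regularize each piece in a holomorphic chart, with summably small
errors in the graph norm. The forms $\dbar\chi_\eps\w u$ are bounded in $L^p$ by
\eqref{eq:cutoff}. Since their supports shrink to $\{0\}$ and $p>1$, they tend
weakly to $0$ in $L^p$. Thus $(u,\varphi)$ is a weak limit of points in the
graph of $\dbar_s$. This graph is a closed subspace of $L^p\times L^p$, hence
weakly closed.
\end{proof}

\subsection{The Dolbeault--Grothendieck lemma in $\C^3$}

Let $\Delta\subset\subset\Delta'$ be polydiscs. For a current $\mu$ in $\Delta'$
whose coefficients are finite measures, put
\[
M_\alpha\mu(z)=\int_{\Delta'}\frac{d|\mu|(\zeta)}{|z-\zeta|^{5+\alpha}},
\qquad 0\le\alpha<1 .
\]
We need the classical lemma in the following form.

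\begin{lem}\label{lem:flat}
There is a linear operator $S$ that takes each $\dbar$-closed $(0,k)$-current
$\mu$ of this kind, $k\ge1$, to an integrable form with $\dbar S\mu=\mu$ in
$\Delta$. The form $S\mu$ is defined at every point of $\Delta$ where $M_0\mu$
is finite, and at such points
\begin{gather}
|S\mu(z)|\lesssim M_0\mu(z),\qquad
|S\mu(z)-S\mu(w)|\lesssim|z-w|^\alpha\big(M_\alpha\mu(z)+M_\alpha\mu(w)\big),
\label{eq:S}\\
|(S\mu)^\eps(z)|\lesssim M_0\mu(z),\qquad
\lim_{\eps\to0}(S\mu)^\eps(z)=S\mu(z).\label{eq:Seps}
\end{gather}
\end{lem}

\begin{proof}
Let $E=c|z|^{-4}$ be the fundamental solution of
$\sum\partial^2/\partial z_j\partial\bar z_j$, and let $\iota_j$ be contraction
with $\partial/\partial\bar z_j$. The Bochner--Martinelli kernel
$b=\sum(\partial E/\partial z_j)\iota_j$ satisfies
$\nu=\dbar(b*\nu)+b*\dbar\nu$ for all $(0,k)$-currents $\nu$ with compact support.

Take a polydisc $\Delta''$ with
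$\Delta\subset\subset\Delta''\subset\subset\Delta'$, and a test function $\kappa$
in $\Delta'$ that is $1$ near $\overline{\Delta''}$. In $\Delta''$ we then have
\[
\mu=\dbar\big(b*(\kappa\mu)\big)+G,\qquad G=b*(\dbar\kappa\w\mu).
\]
Here $G$ is smooth and $\dbar$-closed, and each of its derivatives is
$\lesssim|\mu|(\Delta')$. By the Dolbeault--Grothendieck lemma for smooth forms,
\cite[Theorem~2.3.3]{H}, $G=\dbar h$ near $\overline\Delta$. The solution $h$ is
obtained by successive Cauchy transforms, so it depends linearly on $G$ and
continuously in the $C^\infty$-topology. Therefore
$\|h\|_{C^1(\Delta)}\lesssim|\mu|(\Delta')\lesssim\inf_\Delta M_\alpha\mu$. We set
\[
S\mu=b*(\kappa\mu)+h .
\]

We have $|b(x)|\lesssim|x|^{-5}$ and $|\nabla b(x)|\lesssim|x|^{-6}$. For
$|x|\le|y|$ it follows that
\[
|b(x)-b(y)|\lesssim|x-y|^\alpha|x|^{-5-\alpha},
\]
by the mean value theorem if $|x-y|\le|x|/2$ and by the triangle inequality
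otherwise. This proves \eqref{eq:S}. Moreover $|b^\eps(x)|\lesssim|x|^{-5}$ by
Lemma~\ref{lem:mean}, and $b^\eps(x)\to b(x)$ for $x\ne0$. Now \eqref{eq:Seps}
follows by dominated convergence.
\end{proof}

\section{Residue currents on surfaces with canonical singularities}
\label{sec:residue}

\subsection{Integrability of the structure form}

Evaluating \eqref{eq:omega} in unitary coordinates adapted to the tangent plane,
we find a constant $c>0$ such that
\begin{equation}\label{eq:norm}
|\omega_X|=c/|df|\quad\text{on }X^*.
\end{equation}
The next statement is from \cite[Section~3.2]{ALRSW}. It is the only place where
we use that the singularity is canonical.

\begin{prop}\label{prop:q}
We have $2<q(X)\le4$.
\end{prop}

\begin{proof}
Let $\pi\colon\tilde X\to X$ be a resolution. That $X$ is canonical means that
$\pi^*\omega_X$ is holomorphic on $\tilde X$. Since $|\omega_X|^2dV_X$ is a
constant multiple of $\omega_X\w\overline{\omega}_X$, \eqref{eq:norm} gives
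\[
\int_{D_0}|\omega_X|^{2+\delta}\,dV_X
=C\int_{\pi^{-1}(D_0)}\big(|df|\circ\pi\big)^{-\delta}\,
\pi^*\omega_X\w\overline{\pi^*\omega_X}.
\]
This is finite for small $\delta>0$, since $\pi^{-1}(\overline{D_0})$ is compact
and small negative powers of a nonzero holomorphic germ are integrable. On the
other hand $df(0)=0$, so $|\omega_X|\gtrsim1/|z|$. By \eqref{eq:volume} the
integral of $|\omega_X|^4$ over $X\cap B_\eps(0)$ does not tend to $0$ with
$\eps$, and so $\omega_X$ is not in $L^4$.
\end{proof}

\subsection{The current $R\varphi$ and the condition $(*)$}

In the rest of this section $\varphi$ is a $\dbar_w$-closed $(0,r)$-form in
$L^p(D_0)$, where $r=1,2$ and $p(X)<p\le\infty$. By H\"older's inequality
$|\omega_X||\varphi|$ is integrable. We can thus define a $(0,r+1)$-current
$R\varphi$ in $\Omega_0$ by
\[
\langle R\varphi,\xi\w dz\rangle=\int_X\omega_X\w\varphi\w\xi
\]
for test forms $\xi$ of bidegree $(0,2-r)$. Its coefficients are finite
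measures, and
\begin{equation}\label{eq:R}
|R\varphi|\lesssim|\omega_X||\varphi|\,dV_X,\qquad fR\varphi=0 .
\end{equation}
If $r=2$, then $R\varphi$ is $\dbar$-closed for degree reasons.

\begin{prop}\label{prop:star}
Let $r=1$. Then $\dbar R\varphi=0$ if and only if $\varphi$ satisfies $(*)$. This
is the case if $p>\hat p(X)$, and also if $\varphi$ is $\dbar_w$-exact near $0$.
\end{prop}

\begin{proof}
For test functions $\xi$ in $\Omega_0$, let
\[
\Lambda(\xi)=\langle\dbar R\varphi,\xi\,dz\rangle
=\int_X\omega_X\w\dbar\xi\w\varphi .
\]
If $\xi$ vanishes near $0$, then $\xi\omega_X$ is a test form on $X^*$, and
$\Lambda(\xi)=0$ because $\dbar\varphi=0$. Hence
$\Lambda(\xi)=\Lambda(\chi_\eps\xi)$ for every $\xi$. If $\xi(0)=0$, then
$|\dbar(\chi_\eps\xi)|\lesssim1$ by \eqref{eq:cutoff}, so
\[
|\Lambda(\xi)|\lesssim\int_{X\cap B_\eps(0)}|\omega_X||\varphi|\,dV_X\to0 .
\]
(The same cancellation is used in \cite[Section~4.1]{ALRSW} and in \cite{R3}.)
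Thus $\Lambda(\xi)=c_\varphi\,\xi(0)$ for a constant $c_\varphi$. The integrals in
$(*)$ are all equal to $c_\varphi$, and the first statement follows.

If $p>\hat p(X)$, there is $q<q(X)$ with $1/p+1/4+1/q\le1$. By
\eqref{eq:cutoff},
\[
|c_\varphi|=|\Lambda(\chi_\eps)|\lesssim
\|\varphi\|_{L^p}\|\dbar\chi_\eps\|_{L^4}
\|\omega_X\|_{L^q(X\cap B_\eps(0))}\to0 .
\]
If $\varphi$ is exact near $0$, then $\Lambda(\chi_\eps)=0$ for small $\eps$,
since $\omega_X\w\dbar\chi_\eps$ is a $\dbar$-closed test form on $X^*$.
\end{proof}

\subsection{Extension to the ambient space}

If $\dbar v=R\varphi$, then $fv$ is an extension of $\varphi$ in the following
sense.

\begin{lem}\label{lem:extension}
Let $v$ be an integrable $(0,r)$-form with $\dbar v=R\varphi$ in $\Omega$. Then
$\Phi=fv$ is $\dbar$-closed in $\Omega$, and $\Phi^\eps|_X\to\varphi$ as currents
on $D^*$.
\end{lem}

\begin{proof}
By \eqref{eq:R}, $\dbar\Phi=fR\varphi=0$. Let $\theta$ be a test function in
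$\Omega\setminus\{0\}$. The functions $f\cdot(\theta/f)^\eps$ tend to $\theta$
outside $X$, and they are uniformly bounded by Lemma~\ref{lem:mean}. Hence,
integrating each coefficient with respect to Lebesgue measure,
\[
\int\theta\,\frac{\Phi^\eps}{f}=\int f\cdot\Big(\frac\theta f\Big)^{\eps}\,v
\longrightarrow\int\theta\,v .
\]
So $\Phi^\eps/f\to v$, and therefore $\dbar(\Phi^\eps/f)\to R\varphi$, as
currents in $\Omega\setminus\{0\}$.

Near a point of $X^*$ we can use $f$ as a coordinate, and Cauchy's formula in
one variable says that $\dbar(1/f)\w df=2\pi i[X]$. Since $\Phi^\eps$ is smooth
and $\dbar$-closed, this and \eqref{eq:omega} show that
\[
\int_X\omega_X\w\Phi^\eps\w\xi=\big\langle\dbar(\Phi^\eps/f),\xi\w dz\big\rangle
\longrightarrow\langle R\varphi,\xi\w dz\rangle=\int_X\omega_X\w\varphi\w\xi
\]
for all test forms $\xi$ of bidegree $(0,2-r)$ in $\Omega\setminus\{0\}$. As
$\omega_X$ has no zeros, every test form of bidegree $(2,2-r)$ on $D^*$ can be
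written $\omega_X\w\xi|_X$ with such a $\xi$.
\end{proof}

\section{Solution formulas}\label{sec:proofs}

For a function $g\ge0$ on $D_0$ we use the notation
\[
I_ag(z)=\int_{D_0}\frac{g(\zeta)\,dV_X(\zeta)}{|z-\zeta|^a},\qquad z\in\C^3 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose a polydisc $\Omega_1$ with
$\Omega\subset\subset\Omega_1\subset\subset\Omega_0$. Let $S_1$ and $S_2$ be the
operators of Lemma~\ref{lem:flat} for the pairs $\Omega_1\subset\subset\Omega_0$
and $\Omega\subset\subset\Omega_1$, respectively. For $\varphi\in Z^p_r(D_0)$ put
\[
v=S_1R\varphi,\qquad \Phi=fv,\qquad U=S_2\Phi,\qquad \T\varphi=U|_X .
\]
Here $R\varphi$ is $\dbar$-closed, by Proposition~\ref{prop:star} or for degree
reasons, and $\Phi$ is integrable in $\Omega_1$ with $\dbar\Phi=fR\varphi=0$. So
$U$ is well defined. The estimates below show that $U|_X$ is defined almost
everywhere on $D$.

For $z\in\Omega_1$ and $\zeta\in D_0\setminus\{0\}$, Taylor's formula at $\zeta$
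gives $|f(z)|\lesssim|df(\zeta)||z-\zeta|+|z-\zeta|^2$. By \eqref{eq:norm},
\[
\frac{|f(z)||\omega_X(\zeta)|}{|z-\zeta|^5}\lesssim
\frac1{|z-\zeta|^4}+\frac{|\omega_X(\zeta)|}{|z-\zeta|^3}.
\]
In view of \eqref{eq:S} and \eqref{eq:R} we get
$|\Phi|\lesssim I_4|\varphi|+I_3(|\omega_X||\varphi|)$ almost everywhere in
$\Omega_1$. Let $0\le\alpha<4/p(X)-2$, and note that $\alpha<1$ since
$p(X)\ge4/3$. By Lemma~\ref{lem:riesz} and Fubini's theorem,
\[
M_\alpha\Phi\lesssim I_{3+\alpha}|\varphi|+I_{2+\alpha}(|\omega_X||\varphi|)
\]
at every point of $\Omega$. Choose $s$ with $p(X)<s\le p$ and $(2+\alpha)s<4$.
The dual exponent of $s$ is less than $q(X)$, so H\"older's inequality gives
\[
M_\alpha\Phi\lesssim I_{3+\alpha}|\varphi|
+\big(I_{(2+\alpha)s}|\varphi|^s\big)^{1/s}.
\]
Both indices on the right are less than $4$. Lemma~\ref{lem:schur}, with the
exponents $p$ and $p/s$, now yields
\begin{equation}\label{eq:main}
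\|M_\alpha\Phi\|_{L^p(D)}\lesssim\|\varphi\|_{L^p(D_0)},\qquad\text{and}\qquad
\sup_\Omega M_\alpha\Phi\lesssim\|\varphi\|_{L^\infty(D_0)}\ \text{ if }p=\infty.
\end{equation}
By \eqref{eq:S} and \eqref{eq:main}, $U$ is defined almost everywhere on $D$ and
$\|\T\varphi\|_{L^p(D)}\lesssim\|\varphi\|_{L^p(D_0)}$. For $p=\infty$ they also
give $\|U\|_{C^\alpha(\Omega)}\lesssim\|\varphi\|_{L^\infty(D_0)}$.

It remains to verify the equation. The smooth forms $U^\eps$ satisfy
$\dbar(U^\eps|_X)=\Phi^\eps|_X$. By \eqref{eq:Seps}, \eqref{eq:main} and dominated
convergence, $U^\eps|_X\to\T\varphi$ in $L^1_{loc}(D^*)$. By
Lemma~\ref{lem:extension}, $\Phi^\eps|_X\to\varphi$ as currents on $D^*$. Thus
$\dbar\T\varphi=\varphi$ on $D^*$, and $\dbar_w\T\varphi=\varphi$ on $D$ by
Lemma~\ref{lem:cutoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Parts (ii) and (iii) follow from Theorem~\ref{thm:B} and
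Proposition~\ref{prop:star}. In fact, they give the equivalence in (iii) for
every $p>p(X)$.

For (i), take smooth forms $\varphi_j$, vanishing near $0$, such that
$\varphi_j\to\varphi$ and $\dbar\varphi_j\to0$ in $L^p$. Each $\varphi_j$ and each
$\dbar\varphi_j$ is bounded on $D_0$. On $D$ we put
\[
\psi_j=\varphi_j-\T\dbar\varphi_j\ \text{ if }r=1,\qquad
\psi_j=\varphi_j\ \text{ if }r=2 .
\]
By Theorem~\ref{thm:B} for $(0,2)$-forms, each $\psi_j$ is bounded and
$\dbar_w$-closed, and $\psi_j\to\varphi$ in $L^p(D)$. Bounded closed $(0,1)$-forms
satisfy $(*)$ by Proposition~\ref{prop:star}, so $\psi_j\in Z^\infty_r(D)$.

Let $\T'$ be the operator of Theorem~\ref{thm:B} from $D$ to a smaller
neighborhood $D'$ of $0$. Then each $u_j=\T'\psi_j$ is bounded, so
$\dbar_su_j=\psi_j$ on $D'$ by Lemma~\ref{lem:cutoff}. Since $\T'$ is bounded in
the $L^p$-norm, the $u_j$ converge in $L^p(D')$ to some $u$. As $\dbar_s$ is a
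closed operator, $\dbar_su=\varphi$.
\end{proof}

\section{Appendix -- Integral estimates}\label{sec:appendix}

By a classical theorem of Lelong, see, e.g., \cite[Section~III.5]{D}, the
quotient $\operatorname{vol}(X\cap B_t(z))/t^4$ is non-decreasing in $t$ as long as
$B_t(z)\subset\subset\Omega'$, and its limit as $t\to0$ is positive if $z\in X$.
Hence
\begin{equation}\label{eq:volume}
\operatorname{vol}\big(D_0\cap B_t(z)\big)\lesssim t^4,\qquad
\operatorname{vol}\big(X\cap B_\eps(0)\big)\gtrsim\eps^4
\end{equation}
for all $z\in\C^3$, all $t>0$ and all small $\eps>0$.

\begin{lem}\label{lem:schur}
Let $0\le a<4$. Then $\sup_{\C^3}I_ag\lesssim\|g\|_{L^\infty(D_0)}$, and $I_a$ is
bounded on $L^p(D_0)$ for $1\le p\le\infty$.
\end{lem}

\begin{proof}
Summing \eqref{eq:volume} over dyadic shells around $z$, we see that $I_a1(z)$
is uniformly bounded. This settles the case $p=\infty$. For $p<\infty$,
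H\"older's inequality gives $(I_ag)^p\lesssim I_a(g^p)$, and by Fubini's theorem
$\int_{D_0}I_a(g^p)\,dV_X=\int_{D_0}g^p\,I_a1\,dV_X\lesssim\|g\|^p_{L^p(D_0)}$.
\end{proof}

\begin{lem}[M.\ Riesz]\label{lem:riesz}
If $a,a'<6<a+a'$ and $\lambda$ is Lebesgue measure, then
\[
\int_{\C^3}\frac{d\lambda(y)}{|z-y|^a|y-\zeta|^{a'}}=\frac{C}{|z-\zeta|^{a+a'-6}} .
\]
\end{lem}

\begin{proof}
For $z\neq\zeta$ the integral converges. It depends only on $|z-\zeta|$ and is
homogeneous of degree $6-a-a'$.
\end{proof}

\begin{lem}\label{lem:mean}
Uniformly in $\eps$ we have $(|z|^{-5})^\eps\lesssim|z|^{-5}$ in $\C^3$. On each
compact subset of $\Omega'\setminus\{0\}$ we have $(1/|f|)^\eps\lesssim1/|f|$,
uniformly for small $\eps$.
\end{lem}

\begin{proof}
If $0<a<m$, the mean value of $|y|^{-a}$ over a ball $B_\eps(x)\subset\R^m$ is
$\lesssim|x|^{-a}$. This is clear if $|x|\ge2\eps$. Otherwise
$B_\eps(x)\subset B_{3\eps}(0)$, and the mean value is
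$\lesssim\eps^{-a}\lesssim|x|^{-a}$. The first claim is the case $(m,a)=(6,5)$.

The second claim is local, and it is obvious away from $X$. Near a point of
$X^*$, choose holomorphic coordinates with $f$ as the first one. In these
coordinates $B_\eps(z)$ lies in a polydisc of radius $C\eps$ centered at $z$, and
the volume forms are comparable. So the claim follows from the case
$(m,a)=(2,1)$.
\end{proof}

\begin{thebibliography}{ALRSW}

\bibitem[A]{A} {\sc E.\ Amar},
Extension de fonctions holomorphes et courants,
{\em Bull. Sci. Math. (2)} {\bf 107} (1983), 25--48.

\bibitem[ALRSW]{ALRSW} {\sc M.\ Andersson, R.\ L\"ark\"ang, J.\ Ruppenthal,
H.\ Samuelsson Kalm, E.\ Wulcan},
Estimates for the $\dbar$-equation on canonical surfaces,
{\em J. Geom. Anal.} {\bf 30} (2020), no. 3, 2974--3001; arXiv:1804.01004.

\bibitem[AS1]{AS1} {\sc M.\ Andersson, H.\ Samuelsson},
Weighted Koppelman formulas and the $\dbar$-equation on an analytic space,
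{\em J. Funct. Anal.} {\bf 261} (2011), 777--802.

\bibitem[AS2]{AS2} {\sc M.\ Andersson, H.\ Samuelsson},
A Dolbeault--Grothendieck lemma on complex spaces via Koppelman formulas,
{\em Invent. Math.} {\bf 190} (2012), no. 2, 261--297.

\bibitem[B1]{B1} {\sc B.\ Berndtsson},
The extension theorem of Ohsawa--Takegoshi and the theorem of Donnelly--Fefferman,
{\em Ann. Inst. Fourier (Grenoble)} {\bf 46} (1996), no. 4, 1083--1094.

\bibitem[B2]{B2} {\sc B.\ Berndtsson},
$L^2$-extension of $\dbar$-closed forms, arXiv:1104.4620.

\bibitem[D]{D} {\sc J.-P.\ Demailly},
{\em Complex Analytic and Differential Geometry},
online book, Institut Fourier, Grenoble.

\bibitem[HP]{HP} {\sc G.\ M.\ Henkin, P.\ L.\ Polyakov},
The Grothendieck--Dolbeault lemma for complete intersections,
{\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 308} (1989), no. 13, 405--409.

\bibitem[H]{H} {\sc L.\ H\"ormander},
{\em An introduction to complex analysis in several variables},
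3rd ed., North-Holland, Amsterdam, 1990.

\bibitem[LR]{LR} {\sc R.\ L\"ark\"ang, J.\ Ruppenthal},
Koppelman formulas on affine cones over smooth projective complete intersections,
{\em Indiana Univ. Math. J.} {\bf 67} (2018), no. 2, 753--780.

\bibitem[OR]{OR} {\sc N.\ {\O}vrelid, J.\ Ruppenthal},
$L^2$-properties of the $\dbar$ and the $\dbar$-Neumann operator on spaces with
isolated singularities, {\em Math. Ann.} {\bf 359} (2014), 803--838.

\bibitem[OV]{OV} {\sc N.\ {\O}vrelid, S.\ Vassiliadou},
$L^2$-$\dbar$-cohomology groups of some singular complex spaces,
{\em Invent. Math.} {\bf 192} (2013), no. 2, 413--458.

\bibitem[R1]{R1} {\sc J.\ Ruppenthal},
$L^2$-theory for the $\dbar$-operator on compact complex spaces,
{\em Duke Math. J.} {\bf 163} (2014), 2887--2934.

\bibitem[R2]{R2} {\sc J.\ Ruppenthal},
$L^2$-Serre duality on singular complex spaces and rational singularities,
{\em Int. Math. Res. Not. IMRN} (2018), no. 23, 7198--7240.

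\bibitem[R3]{R3} {\sc J.\ Ruppenthal},
Canonical sheaves at isolated canonical Gorenstein singularities,
preprint, 2026, arXiv:2603.24818.

\end{thebibliography}
\end{document}
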